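\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\dt}{\partial_t}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
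\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bth}{\boldsymbol\vartheta}
\newcommand{\blam}{\boldsymbol\lambda}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textsc{#1}}\par\nobreak\noindent}

\title{Optimal velocity control of a convective Cahn--Hilliard system
with double obstacles:\\ a short proof of the optimality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this paper, we revisit the control, by means of the fluid velocity, of a
viscous Cahn--Hilliard system with double obstacle potentials and dynamic
boundary conditions. Colli, Gilardi and Sprekels obtained first-order
necessary optimality conditions for this problem as a `deep quench' limit of
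those for logarithmic potentials. We prove their theorem without any
approximation. One Gronwall estimate shows that the residual of the state
equation is an exact penalty, and a separation argument then produces the
adjoint state. No linearized or adjoint system has to be solved. The proof
removes the hypothesis that the bulk and surface viscosities coincide,
expresses the multiplier in the variational inequality through the adjoint
state, and adds two complementarity conditions.
\end{abstract}

\section{Introduction}

Let $T>0$, and let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with
boundary $\Gamma$ and outer unit normal $\nu$. We put $Q:=\Omega\times(0,T)$
and $\Sigma:=\Gamma\times(0,T)$, and write $\nabla_\Gamma$ and $\Delta_\Gamma$
for the gradient and the Laplacian on $\Gamma$. Our subject is the following
problem.

\noindent
$(\mathcal P_0)$\quad Minimize
\begin{align}
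\cJ((\rho,\rho_\Gamma),u):={}&\frac{\beta_1}2\int_Q|\rho-\widehat\rho_Q|^2
+\frac{\beta_2}2\int_\Sigma|\rho_\Gamma-\widehat\rho_\Sigma|^2
+\frac{\beta_3}2\int_\Omega|\rho(T)-\widehat\rho_\Omega|^2\notag\\
&+\frac{\beta_4}2\int_\Gamma|\rho_\Gamma(T)-\widehat\rho_\Gamma|^2
+\frac{\beta_5}2\int_Q|u|^2 \label{cost}
\end{align}
over a convex set $\uad$ of solenoidal velocities $u$, where the state obeys
\begin{align}
&\dt\rho+\nabla\rho\cdot u-\Delta\mu=0,\quad
\tau_\Omega\dt\rho-\Delta\rho+\xi+\pi(\rho)=\mu\quad\text{in }Q,\label{ss1}\\
&\dt\rho_\Gamma+\partial_\nu\mu-\Delta_\Gamma\mu_\Gamma=0,\quad
\mu_\Gamma=\mu_{|\Sigma}\quad\text{on }\Sigma,\\
&\tau_\Gamma\dt\rho_\Gamma+\partial_\nu\rho-\Delta_\Gamma\rho_\Gamma
+\xi_\Gamma+\pi_\Gamma(\rho_\Gamma)=\mu_\Gamma,\quad
\rho_\Gamma=\rho_{|\Sigma}\quad\text{on }\Sigma,\\
&\xi\in\partial I(\rho)\quad\text{in }Q,\qquad
\xi_\Gamma\in\partial I(\rho_\Gamma)\quad\text{on }\Sigma,\label{incl}\\
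&\rho(0)=\rho_0\quad\text{in }\Omega,\qquad
\rho_\Gamma(0)=\rho_{0|\Gamma}\quad\text{on }\Gamma.\label{ss2}
\end{align}
Here $I$ is the indicator function of $[-1,1]$. The system describes the
separation of two phases in a stirred fluid and on the wall of its container.
The unknown $\rho$ is the order parameter and $\mu$ is the chemical potential,
while $\xi$ and $\xi_\Gamma$ are the reactions of the obstacles $\pm1$.

The well-posedness of \eqref{ss1}--\eqref{ss2} was established by Colli,
Gilardi and Sprekels in \cite{CGSstate}. They treated the control problem with
logarithmic potentials in \cite{CGSlog}; for the velocity control of a
nonlocal model, see \cite{RS}. Other control problems for phase field equations
with double obstacles were solved by regularization in \cite{CFGS,CFS,HW}.
A different route for obstacle problems passes through the directional
differentiability of the solution map, see \cite{Christof,Mignot}.

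Necessary optimality conditions for $(\mathcal P_0)$ are the main result of
\cite{CGS} (Theorem~4.2 there). We know of no proof other than the original
one, which runs as follows. The graph $\partial I$ is replaced by logarithmic
nonlinearities, the resulting states are estimated uniformly, and the given
optimal control is approximated with the help of Barbu's adapted cost
functional \cite{Barbu}. The differentiability of the approximating
control-to-state maps and the solvability of their adjoint systems are taken
from \cite{CGSlog}. The adjoint systems are then regularized in turn to obtain
uniform bounds, and two limits are taken.

Our proof uses none of these steps. We keep the inclusions \eqref{incl} and
allow the differential equations to be violated. The argument has two parts.

\noindent
(i) The estimate that proves uniqueness for the state system also bounds the
distance between a trial state and the true state by the residual of the
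former. Hence the residual is an exact penalty for $(\mathcal P_0)$.

\noindent
(ii) The norm of the residual is a supremum over a weakly compact ball of test
functions. Thus every admissible variation satisfies a first-order inequality
with some element of this ball. By convexity, one element serves all
variations, and this is the adjoint state.

The outcome is Theorem~\ref{main}. It contains \cite[Thm.~4.2]{CGS}, does not
need the assumption $\tau_\Omega=\tau_\Gamma$ made there, and includes
complementarity conditions. Besides textbook facts, we use only the
well-posedness of the state system, which is needed to formulate
$(\mathcal P_0)$, and $H^2$ regularity for a linear elliptic problem. Both are
quoted from \cite{CGSstate}, as they are in \cite{CGS}.

The principles behind the proof are known. Exact penalization of a Lipschitz
cost is classical \cite[Prop.~2.4.3]{Clarke}. Error bounds were used as exact
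penalties to derive optimality conditions under variational inequality
constraints by Luo, Pang, Ralph and Wu \cite{LPRW} and by Ye, Zhu and Zhu
\cite{YZZ}, and these works are the closest to ours in method. See also
\cite{Ye} for strongly monotone inequalities in function spaces, and \cite{DF}
for the exact penalization of differential equations. The restriction to a
convex piece of the complementarity constraint is the device of `tightened'
problems, for which we refer to Harder and Wachsmuth \cite{HaWa} and the
references given there. Part (ii) is an instance of the minimax theorem of
Kneser \cite{Kneser} and Fan \cite{Fan}, whose standard proof we include. Our
contribution is to combine these tools for $(\mathcal P_0)$, with the residual
measured in the norm dual to the energy norm. This choice gives the adjoint
state exactly the required regularity.

Section~2 contains the assumptions and the estimate for the state system. In
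Section~3 we deduce the existence of optimal controls and the exactness of the
penalty. The optimality system is derived in Section~4. Throughout, $C$ denotes
constants that depend only on the data, and $\langle\cdot,\cdot\rangle_X$ is
the pairing of a Banach space $X$ with its dual $X^*$.

\section{General setting and the state system}

We set $V:=H^1(\Omega)$, $V_\Gamma:=H^1(\Gamma)$, and
\begin{gather*}
\cH:=L^2(\Omega)\times L^2(\Gamma),\qquad
\cV:=\{(w,w_\Gamma)\in V\times V_\Gamma:\ w_\Gamma=w_{|\Gamma}\},\\
\cW:=\cV\cap\bigl(H^2(\Omega)\times H^2(\Gamma)\bigr).
\end{gather*}
Bold letters denote pairs, as in $\bw=(w,w_\Gamma)$,
$\btau=(\tau_\Omega,\tau_\Gamma)$, $\brho_0=(\rho_0,\rho_{0|\Gamma})$ and
$\bpi(\bw)=(\pi(w),\pi_\Gamma(w_\Gamma))$. Products, inequalities and
inclusions between pairs are understood componentwise. For pairs, `a.e.' refers
to $Q$ in the first component and to $\Sigma$ in the second. Our assumptions
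are (A1)--(A5) of \cite{CGS}:
\begin{itemize}
\item[(A1)] $\brho_0\in\cW$, and $|\rho_0|<1$ on $\overline\Omega$.
\item[(A2)] $\tau_\Omega$ and $\tau_\Gamma$ are positive constants.
\item[(A3)] $\pi,\pi_\Gamma\in C^2[-1,1]$.
\item[(A4)] $\beta_1,\dots,\beta_5\ge0$ do not all vanish,
$(\widehat\rho_Q,\widehat\rho_\Sigma)\in L^2(0,T;\cH)$, and
$(\widehat\rho_\Omega,\widehat\rho_\Gamma)\in\cH$.
\item[(A5)] The set
$\uad:=\{u\in\cX:\ |u|\le\overline U\text{ a.e. in }Q,\ \|u\|_\cX\le R_0\}$
is nonempty. Here $\overline U\in L^\infty(Q)$, $R_0>0$,
\[
\cX:=L^2(0,T;\widetilde U)\cap L^\infty(Q)^3\cap H^1(0,T;L^3(\Omega))^3,
\]
and $\widetilde U$ consists of the $u\in L^2(\Omega)^3$ with
$\operatorname{div}u=0$ in $\Omega$ and $u\cdot\nu=0$ on $\Gamma$.
\end{itemize}

Let $\cH_0$ and $\cV_0$ be the subspaces of $\cH$ and $\cV$ defined by
$\int_\Omega w+\int_\Gamma w_\Gamma=0$. By Poincar\'e's inequality, the form
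\[
a(\by,\bw):=\int_\Omega\nabla y\cdot\nabla w
+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma w_\Gamma
\]
is an equivalent inner product on $\cV_0$. Since
$\cV=\cV_0\oplus\mathbb R(1,1)$, each $\bq\in\cH_0$ determines a unique
$\cN\bq\in\cV_0$ with
\begin{equation}\label{defN}
a(\cN\bq,\bw)=(\bq,\bw)_\cH\qquad\forall\,\bw\in\cV.
\end{equation}
We write $N\bq$ for the first component of $\cN\bq$. By \eqref{defN}, the
operator $\cN$ is symmetric and nonnegative on $\cH_0$. Elliptic regularity
\cite[Lem.~3.1]{CGSstate} gives
\begin{equation}\label{regN}
\cN\bq\in\cW\quad\text{and}\quad\|\cN\bq\|_\cW\le C\|\bq\|_\cH
\qquad\forall\,\bq\in\cH_0.
\end{equation}

The well-posedness result reads as follows. It is contained in
\cite[Thms.~2.3 and~2.6]{CGSstate}, applied with $\pi$ and $\pi_\Gamma$
extended to Lipschitz $C^1$ functions on $\mathbb R$.

\begin{theorem}\label{state}
Assume {\rm(A1)--(A3)} and {\rm(A5)}. For every $u\in\uad$ there are
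\begin{gather*}
\bmu\in L^\infty(0,T;\cW),\qquad \bxi\in L^\infty(0,T;\cH),\\
\brho\in W^{1,\infty}(0,T;\cH)\cap H^1(0,T;\cV)\cap L^\infty(0,T;\cW),
\end{gather*}
such that $\brho(0)=\brho_0$, $\bxi\in\partial I(\brho)$ a.e., and, a.e.\ in
$(0,T)$ and for all $\bw\in\cV$,
\begin{align}
&(\dt\brho,\bw)_\cH+a(\bmu,\bw)-\int_\Omega\rho\,u\cdot\nabla w=0,\label{w1}\\
&(\btau\dt\brho,\bw)_\cH+a(\brho,\bw)+(\bxi+\bpi(\brho),\bw)_\cH
=(\bmu,\bw)_\cH.\label{w2}
\end{align}
The component $\brho=:\cS(u)$ is uniquely determined.
\end{theorem}

We call such a triple $(\bmu,\brho,\bxi)$ a state associated with $u$. The
choice $\bw=(1,1)$ in \eqref{w1} shows that $\brho-\brho_0$ takes its values in
$\cH_0$.

We now discard the equations \eqref{w1}--\eqref{w2} and retain the other
constraints. Let $\cT$ be the set of \emph{trial triples} $x=(\br,\bzeta,u)$
such that
\begin{gather*}
\br-\brho_0\in H^1(0,T;\cH_0)\cap L^2(0,T;\cV_0),\qquad \br(0)=\brho_0,\\
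\bzeta\in L^2(0,T;\cH),\qquad \bzeta\in\partial I(\br)\ \text{ a.e.},
\qquad u\in\uad.
\end{gather*}
In particular, $|\br|\le1$ a.e. We introduce the energy space
\[
\cY:=L^\infty(0,T;\cH_0)\cap L^2(0,T;\cV_0),\qquad
\|\bq\|_\cY^2:=\|\bq\|_{L^\infty(0,T;\cH)}^2+\int_0^Ta(\bq,\bq),
\]
and define the \emph{residual} $R(x)\in\cY^*$ of $x\in\cT$ by
\begin{align}
\langle R(x),\bq\rangle_\cY:={}&\int_0^T\Big[(\dt\br,\cN\bq+\btau\bq)_\cH
+a(\br,\bq)+(\bzeta+\bpi(\br),\bq)_\cH\Big]\notag\\
&-\int_Q r\,u\cdot\nabla N\bq.\label{defR}
\end{align}
If $(\bmu,\brho,\bxi)$ is a state associated with $u\in\uad$, then
\begin{equation}\label{Rzero}
(\brho,\bxi,u)\in\cT\qquad\text{and}\qquad R(\brho,\bxi,u)=0.
\end{equation}
To see this, test \eqref{w1} by $\cN\bq$ and \eqref{w2} by $\bq$, and add. The
terms containing $\bmu$ cancel by \eqref{defN}.

The next lemma is the only a priori estimate of this paper. Its proof is the
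usual uniqueness argument for Cahn--Hilliard systems.

\begin{lemma}\label{error}
Assume {\rm(A1)--(A3)} and {\rm(A5)}. There is a constant $K>0$, depending only
on the data, such that
\begin{equation}\label{errorbound}
\|\br-\cS(u)\|_\cY\le K\,\|R(x)\|_{\cY^*}\qquad\forall\,x=(\br,\bzeta,u)\in\cT.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\bmu,\brho,\bxi)$ be a state associated with $u$, and put
$\be:=\br-\brho$. Then $\be\in H^1(0,T;\cH_0)\cap L^2(0,T;\cV_0)$ and
$\be(0)=0$. Fix $t\in(0,T]$, and let $\bq$ equal $\be$ on $(0,t)$ and zero on
$(t,T)$. Subtracting \eqref{Rzero} from \eqref{defR} and using the symmetry of
$\cN$, we find that
\begin{align*}
\langle R(x),\bq\rangle_\cY={}&\frac12\bigl(\be(t),\cN\be(t)+\btau\be(t)\bigr)_\cH
+\int_0^ta(\be,\be)+\int_0^t(\bzeta-\bxi,\be)_\cH\\
&+\int_0^t(\bpi(\br)-\bpi(\brho),\be)_\cH
-\int_0^t\!\!\int_\Omega e\,u\cdot\nabla N\be.
\end{align*}
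The left-hand side is at most $\|R(x)\|_{\cY^*}\|\be\|_\cY$. On the right, the
first term is at least $\frac12\min\{\tau_\Omega,\tau_\Gamma\}\|\be(t)\|_\cH^2$,
and the third is nonnegative because $\partial I$ is monotone. The last two
terms are bounded in modulus by $C\int_0^t\|\be\|_\cH^2$, by (A3), the bound
$|u|\le\overline U$ and \eqref{regN}. Hence
$E(t):=\|\be(t)\|_\cH^2+\int_0^ta(\be,\be)$ satisfies
\[
E(t)\le C\,\|R(x)\|_{\cY^*}\|\be\|_\cY+C\int_0^tE\qquad\forall\,t\in[0,T].
\]
Gronwall's lemma yields
$\|\be\|_\cY^2\le2\max_{[0,T]}E\le K\|R(x)\|_{\cY^*}\|\be\|_\cY$, and
\eqref{errorbound} follows.
\end{proof}

\section{Existence of optimal controls and exact penalization}

From now on, (A1)--(A5) are in force. We draw two consequences from
Lemma~\ref{error}. The first is \cite[Cor.~3.2]{CGS}. It is included for
completeness and is not used in Section~4.

\begin{corollary}
Problem $(\mathcal P_0)$ has a solution.
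\end{corollary}

\begin{proof}
By (A5), there is a minimizing sequence $\{u_n\}$ that converges to some
$u\in\uad$ weakly-star in $L^\infty(Q)^3$ and weakly in
$H^1(0,T;L^3(\Omega))^3$. Then $u_n(t)\to u(t)$ weakly in $L^2(\Omega)^3$ for
every $t$. Let $(\bmu,\brho,\bxi)$ be a state associated with $u$. By
\eqref{Rzero}, the trial triple $(\brho,\bxi,u_n)$ has the residual
$\bq\mapsto\int_Q\rho\,(u-u_n)\cdot\nabla N\bq$. The operator
$D:=\nabla N:\cH_0\to L^2(\Omega)^3$ is compact by \eqref{regN}, and so is its
adjoint $D^*$. Lemma~\ref{error} and dominated convergence therefore give
\[
\|\brho-\cS(u_n)\|_\cY\le
K\int_0^T\bigl\|D^*\bigl(\rho(t)(u(t)-u_n(t))\bigr)\bigr\|_\cH\,dt\to0.
\]
Thus $\cS(u_n)\to\cS(u)$ in $C^0([0,T];\cH)$, whence
$\cJ(\cS(u),u)\le\liminf_n\cJ(\cS(u_n),u_n)$.
\end{proof}

\begin{corollary}\label{penalty}
There is a constant $M>0$, depending only on the data, such that every optimal
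control $\bar u$ satisfies
\begin{equation}\label{exact}
\cJ(\cS(\bar u),\bar u)\le\cJ(\br,u)+M\,\|R(x)\|_{\cY^*}
\qquad\forall\,x=(\br,\bzeta,u)\in\cT.
\end{equation}
\end{corollary}

\begin{proof}
On the bounded set $\{\br\in C^0([0,T];\cH):|\br|\le1\text{ a.e.}\}$, the
quadratic functional $\cJ(\cdot,u)$ has a Lipschitz constant $L>0$ that does
not depend on $u$. Hence
\[
\cJ(\cS(\bar u),\bar u)\le\cJ(\cS(u),u)\le\cJ(\br,u)+L\,\|\br-\cS(u)\|_\cY,
\]
and Lemma~\ref{error} gives the claim with $M:=LK$.
\end{proof}

\section{The optimality system}

We fix an optimal control $\bar u$ and an associated state
$(\bar\bmu,\bar\brho,\bar\bxi)$. As in \cite{CGS}, the adjoint system is tested
with the elements of
\[
\cZ_0:=\bigl\{\bw\in\bigl(H^1(0,T;V^*)\times H^1(0,T;V_\Gamma^*)\bigr)
\cap L^2(0,T;\cV_0):\ \bw(0)=0\bigr\}.
\]
With its natural norm, this space is continuously embedded in $C^0([0,T];\cH)$.
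For $\bw\in\cZ_0$ and $\by\in V\times V_\Gamma$ we write
\[
\langle\dt\bw,\by\rangle:=\langle\dt w,y\rangle_V
+\langle\dt w_\Gamma,y_\Gamma\rangle_{V_\Gamma}.
\]
This equals $\langle\dt\bw,\by\rangle_{\cV_0}$ if $\by\in\cV_0$, and
$(\dt\bw,\by)_\cH$ if $\bw\in H^1(0,T;\cH)$. The derivatives of the cost and of
the residual with respect to the order parameter are
\begin{align*}
G(\bw):={}&\beta_1\int_Q(\bar\rho-\widehat\rho_Q)\,w
+\beta_2\int_\Sigma(\bar\rho_\Gamma-\widehat\rho_\Sigma)\,w_\Gamma\\
&+\beta_3\int_\Omega(\bar\rho(T)-\widehat\rho_\Omega)\,w(T)
+\beta_4\int_\Gamma(\bar\rho_\Gamma(T)-\widehat\rho_\Gamma)\,w_\Gamma(T),\\
A(\bw,\bq):={}&\int_0^T\Big[\langle\dt\bw,\cN\bq+\btau\bq\rangle+a(\bw,\bq)
+(\bpi'(\bar\brho)\bw,\bq)_\cH\Big]-\int_Qw\,\bar u\cdot\nabla N\bq.
\end{align*}
The linear form $G$ is bounded on $\cZ_0$ by (A4) and the above embedding. The
bilinear form $A$ is bounded on $\cZ_0\times L^2(0,T;\cV_0)$ by \eqref{regN},
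(A3) and (A5). Finally, we need the convex set
\[
\cD:=\bigl\{\bw\in\cZ_0\cap H^1(0,T;\cH):\ |\bar\brho+\bw|\le1
\ \text{ and }\ \bar\bxi\,\bw=0\ \text{ a.e.}\bigr\}.
\]
Its elements are the variations that respect the obstacles and vanish wherever
an obstacle exerts a force.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A5)}. Let $\bar u\in\uad$ be optimal for $(\mathcal P_0)$,
and let $(\bar\bmu,\bar\brho,\bar\bxi)$ be an associated state. Then there are
$\bq=(q,q_\Gamma)$, $\eta$ and $\blam$ with the following properties.

\noindent
{\rm(i)} $\bq\in L^\infty(0,T;\cH_0)\cap L^2(0,T;\cV_0)$,
\ $\cN\bq\in L^\infty(0,T;\cW\cap\cH_0)$, \ $\blam\in\cZ_0^*$, and
\[
\eta=\nabla N\bq\in L^\infty(0,T;V)^3.
\]
{\rm(ii)} Adjoint system: for all $\bw\in\cZ_0$,
\begin{align}
&\langle\blam,\bw\rangle_{\cZ_0}
+\int_0^T\langle\dt\bw,\cN\bq+\btau\bq\rangle+\int_0^Ta(\bq,\bw)\notag\\
&\quad+\int_Q\pi'(\bar\rho)\,q\,w
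+\int_\Sigma\pi_\Gamma'(\bar\rho_\Gamma)\,q_\Gamma w_\Gamma
-\int_Q\bar u\cdot\eta\,w=G(\bw).\label{adjoint}
\end{align}
{\rm(iii)} Variational inequality:
\[
\int_Q(\bar\rho\,\eta+\beta_5\bar u)\cdot(v-\bar u)\ge0\qquad\forall\,v\in\uad.
\]
{\rm(iv)} Complementarity: $\bar\bxi\,\bq=0$ a.e., and
$\langle\blam,\bw\rangle_{\cZ_0}\ge0$ for all $\bw\in\cD$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the closed unit ball of $L^\infty(Q)\times L^\infty(\Sigma)$
for the maximum norm, and let $M$ be as in Corollary~\ref{penalty}. We consider
the convex sets
\[
\cC:=\cD\times\Theta\times(\uad-\bar u),\qquad
\cB:=\{\bq\in\cY:\ \|\bq\|_\cY\le M\}.
\]
For $d=(\bw,\bth,h)\in\cC$ and $\bq\in\cB$, we put
\begin{equation}\label{Phi}
\Phi(d,\bq):=G(\bw)-A(\bw,\bq)-\int_0^T(\bth\bar\bxi,\bq)_\cH
+\int_Q(\bar\rho\,\nabla N\bq+\beta_5\bar u)\cdot h.
\end{equation}
This expression is linear in $d$ and affine in $\bq$.

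\step{First step: one multiplier for each variation.}
We claim that
\begin{equation}\label{each}
\sup_{\bq\in\cB}\Phi(d,\bq)\ge0\qquad\forall\,d\in\cC.
\end{equation}
Given $d=(\bw,\bth,h)\in\cC$ and $s\in(0,1]$, let
\[
x_s:=\bigl(\bar\brho+s\bw,\ (1+s\bth)\bar\bxi,\ \bar u+sh\bigr).
\]
Then $x_s\in\cT$, and only the inclusion needs to be checked. Where
$\bar\xi=0$, it holds because $|\bar\rho+sw|\le1$. Where $\bar\xi\ne0$, it holds
because $w=0$, $1+s\vartheta\ge0$, and $\partial I(\bar\rho)$ is a cone. The
same reasoning applies on $\Sigma$.

Since $R(\bar\brho,\bar\bxi,\bar u)=0$, the definition \eqref{defR} gives
\begin{align*}
\langle R(x_s),\bq\rangle_\cY={}&s\Big(A(\bw,\bq)+\int_0^T(\bth\bar\bxi,\bq)_\cH
-\int_Q\bar\rho\,h\cdot\nabla N\bq\Big)\\
&+\int_0^T\bigl(\bpi(\bar\brho+s\bw)-\bpi(\bar\brho)-s\bpi'(\bar\brho)\bw,
\bq\bigr)_\cH-s^2\int_Qw\,h\cdot\nabla N\bq.
\end{align*}
We have $|\bw|\le2$ and $|h|\le2\overline U$. By Taylor's formula and
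\eqref{regN}, the second line is therefore $O(s^2)$, uniformly for
$\bq\in\cB$. Moreover, since $\cJ$ is quadratic,
\[
\cJ(\bar\brho+s\bw,\bar u+sh)-\cJ(\bar\brho,\bar u)
=s\Big(G(\bw)+\beta_5\int_Q\bar u\cdot h\Big)+O(s^2).
\]
We insert both expansions in \eqref{exact}, noting that
$M\|R(x_s)\|_{\cY^*}=\sup_{\bq\in\cB}\langle-R(x_s),\bq\rangle_\cY$. The result
is
\[
0\le s\,\sup_{\bq\in\cB}\Phi(d,\bq)+O(s^2).
\]
Dividing by $s$ and letting $s\searrow0$, we obtain \eqref{each}.

\step{Second step: one multiplier for all variations.}
We claim that there is some $\bq\in\cB$ such that
\begin{equation}\label{all}
\Phi(d,\bq)\ge0\qquad\forall\,d\in\cC.
\end{equation}
The set $\cB$ is convex and bounded in the Hilbert space $L^2(0,T;\cV_0)$. It
is also closed there, as one sees by passing to a subsequence that converges
for a.e.\ $t$. Hence it is weakly compact. Each function $\Phi(d,\cdot)$ is
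affine and continuous on this space, and thus weakly continuous.

If the claim were false, then the relatively weakly open sets
$\{\bq\in\cB:\Phi(d,\bq)<0\}$, $d\in\cC$, would cover $\cB$. Finitely many of
them, belonging to $d_1,\dots,d_n$, would then suffice. In other words, the
compact convex set
\[
\bigl\{(\Phi(d_1,\bq),\dots,\Phi(d_n,\bq)):\ \bq\in\cB\bigr\}\subset\mathbb R^n
\]
would not meet the closed cone $[0,\infty)^n$. Strict separation would provide
numbers $c_i\ge0$ with $\sum_ic_i=1$ and
\[
0>\max_{\bq\in\cB}\sum_{i=1}^nc_i\,\Phi(d_i,\bq)
=\max_{\bq\in\cB}\Phi\Big(\sum_{i=1}^nc_id_i,\,\bq\Big).
\]
Since $\sum_ic_id_i\in\cC$, this contradicts \eqref{each}.

\step{Third step: conclusion.}
With $\bq$ as in \eqref{all}, we put $\eta:=\nabla N\bq$ and
$\blam:=G-A(\cdot,\bq)\in\cZ_0^*$. Then (ii) holds, and (i) follows from
$\bq\in\cY$ and \eqref{regN}. Each of the three factors of $\cC$ contains zero,
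so that we may vary them separately in \eqref{all}. The choice
$d=(0,0,v-\bar u)$ gives (iii). The choice $d=(\bw,0,0)$ gives
$\langle\blam,\bw\rangle_{\cZ_0}\ge0$ for $\bw\in\cD$. Finally,
$d=(0,\operatorname{sign}(\bar\bxi\bq),0)$ gives
$\int_Q|\bar\xi q|+\int_\Sigma|\bar\xi_\Gamma q_\Gamma|\le0$, which completes
the proof of (iv).
\end{proof}

\begin{remark}
For $\tau_\Omega=\tau_\Gamma$, parts (i)--(iii) yield \cite[Thm.~4.2]{CGS}.
There, the functional $\blam$ is written as $(\lambda,\lambda_\Gamma)$, and
$\eta$ is only asserted to lie in $L^\infty(0,T;L^2(\Omega))^3$.

The adjoint identity displayed in the arXiv version of that theorem differs
from \eqref{adjoint} in three places. The target $\widehat\rho_\Gamma$ appears
as $\bar\rho_\Gamma$, the term $\int_0^Ta(\bq,\bw)$ is absent, and the
convective term has the opposite sign. Comparison with the approximating system
\cite[(4.1)--(4.3)]{CGS} shows that these are misprints, and that
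\eqref{adjoint} is the limit of that system. The last two differences do not
affect the assertion in any case: the identity without the gradient term and
with the opposite sign holds for the multiplier
\[
\bw\mapsto\langle\blam,\bw\rangle_{\cZ_0}+\int_0^Ta(\bq,\bw)
-2\int_Q\bar u\cdot\eta\,w,
\]
which also belongs to $\cZ_0^*$.
\end{remark}

\begin{remark}
Taken alone, the adjoint identity merely determines $\blam$ from the other
multipliers, both here and in \cite{CGS}. Part (iv), which has no counterpart
in \cite{CGS}, turns it into an equation for $\bq$ away from the obstacles.
Indeed, suppose that $\bw\in\cZ_0\cap H^1(0,T;\cH)$ satisfies
$|\bw|\le c\,(1-|\bar\brho|)$ a.e.\ for some $c>0$. Then $\pm\bw/c\in\cD$, so
that $\langle\blam,\bw\rangle_{\cZ_0}=0$.
\end{remark}

\begin{remark}
We do not claim that our multipliers are limits of the deep quench adjoint
states. Nor do we prove the sign condition on the pairing of $\blam$ with
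$\bq$ that is left open in \cite[Rem.~4.3]{CGS}. Neither property is part of
\cite[Thm.~4.2]{CGS}.
\end{remark}

\end{document}
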